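# Winding Angle Distributions for Flux Lines in a Random Chiral Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a flux line winds around a columnar defect when the surrounding medium contains columnar eddies of random handedness on all scales. The line is a planar diffusion in an incompressible drift with a logarithmically correlated stream function, such as the curl of the Gaussian free field. We prove that the scaling variable is $x=2\theta/\ln t$, and obtain its complete limiting distribution. In a single sample, this distribution is given by a linear differential equation containing the chirality profile of the sample, and it keeps changing as $t\to\infty$. The average over samples converges to a new *universal* law with no free parameter. The law is the same for a point center and for a reflecting center of any size and chirality. A second universal law holds for absorbing centers. Both have stretched exponential tails, $\exp(-c|x|^{2/3})$.

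## I. Introduction and Summary

The angle $\theta$ through which a planar walk turns around a point is the simplest measure of the entanglement of a directed polymer, or flux line (FL), with a columnar defect. In a pure medium, the distribution of $x=2\theta/\ln t$ at large length $t$ depends on the winding center. It is

$$
\frac{1}{\pi(1+x^2)},\qquad \frac{1}{2\cosh(\pi x/2)},\qquad \frac{\pi}{4\cosh^2(\pi x/2)} \tag{1}
$$

for a point [1], a reflecting center [2,3], and an absorbing center [4], respectively. Drossel and Kardar [5,6] found that a *chiral* center, which favors one sense of rotation, produces asymmetric and non-universal distributions. They estimated the tails of these distributions. They also argued that random chirality along a single defect averages out, and that point impurities make the distribution narrow and Gaussian. They raised the question of further universality classes for FLs.

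Later work has given exact enumerations on lattices, including the chiral triangular lattice of Ref. [5] (see Refs. [7,8]), and the winding law for a single point vortex [9]. Drifts satisfying an integrability condition [10] and random traps [11] have also been treated. We know of no limit law for a medium that is itself randomly chiral on all scales.

In this paper we solve that problem for an incompressible drift with a logarithmically correlated stream function. Diffusion in this medium was predicted [12,13], and later proved [14–17], to be faster than normal by a factor $\sqrt{\ln t}$. Our one substantial input is the homogenization theorem of Armstrong, Bou-Rabee and Kuusi [17], which is stated in Sec. II. That theorem describes one length scale at a time, with errors that are not summable over scales. The winding angle receives comparable contributions from of order $\ln t$ scales. In Sec. III we control this accumulation by means of an exact flux identity, and obtain the distribution in a given sample.

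The average over samples is taken in Sec. IV. The result is

$$
x\ \Longrightarrow\ \sqrt V\,\mathcal N,\qquad V=\int_0^1\left(4y^2|Z(y)|^2+2y|Z(y)|^4\right)dy, \tag{2}
$$

where $\mathcal N$ is a standard Gaussian variable independent of $Z$. For point and reflecting centers, $Z$ is a standard planar Brownian motion, started from zero at $y=1$ and run toward $y=0$. For absorbing centers it is a standard planar Brownian bridge. The two laws have variances $2$ and $2/3$, exactly twice those of the last two distributions in Eq. (1).

A scaling argument, which is not used in the proofs, explains the universality. At radius $e^\rho$ the effective diffusivity is $D(\rho)=\sigma\sqrt\rho$, where $\sigma$ measures the disorder. The mean stream function at this radius, relative to its value at the center, performs a random walk in $\rho$ with variance $\sigma^2\rho$. The chirality felt by the FL is the ratio of these two quantities. It is of order one on every scale, and $\sigma$ cancels from it. A chiral center only adds a constant to the stream function, and its effect decays as $1/D(\rho)$.

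## II. Chiral defects and chiral media

### A. A single rotating center

We use the coordinates $\rho=\ln r$ and $\theta$. A rotating reflecting disc is described by the oblique boundary condition $\partial_\rho u+\gamma\,\partial_\theta u=0$, where $\gamma$ is the chirality.

For comparison, consider the unit disc in a pure medium. The harmonic function $e^{i\kappa\theta}(\cosh\kappa\rho-i\gamma\sinh\kappa\rho)$ satisfies the boundary condition. A walker started on the disc and stopped at $\rho=N$ therefore has

$$
\langle e^{ik\theta/N}\rangle=\frac1{\cosh k-i\gamma\sinh k}.
$$

This is a case of the joint law of big windings and local time of Pitman and Yor [2]. Its tails decay with the non-universal constants $\pi/2\pm\arctan\gamma$.

### B. The random medium

The FL follows

$$
d\mathbf r=\mathbf f(\mathbf r)\,dt+\sqrt{2\nu}\,d\mathbf W,\qquad \mathbf f=(-\partial_2\psi,\partial_1\psi),\qquad 0<\nu\le1. \tag{3}
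$$

Its generator is $\mathcal L=\nabla\cdot\mathsf A\nabla$, with $\mathsf A=\nu I+\psi J$ and $J(v_1,v_2)=(v_2,-v_1)$. Angular brackets denote the average over walks in a fixed sample, and an overbar denotes the average over samples.

The stream function is $\psi(\mathbf r)=\sum_{l\ge0}[\psi_l(\mathbf r)-\psi_l(0)]$, where $\psi_l$ describes the eddies of size $3^l$. We assume:

1. The $\psi_l$ are independent stationary $C^{1,1}$ fields, and $\psi_l$ has range of dependence $3^l\sqrt2$.
2. On a square of side $3^l$, the norm $\|\psi_l\|_\infty+\sqrt2\,3^l\|\nabla\psi_l\|_\infty+2\cdot9^l\|\nabla^2\psi_l\|_\infty$ exceeds $s\ge1$ with probability at most $e^{-s^2}$.
3. The law is invariant under a change of sign and under the symmetries of the square.
4. $\sum_{l=n+1}^m\overline{\psi_l(0)^2}=\sigma^2(m-n)\ln3+O(1)$, uniformly in $n<m$, with $\sigma>0$.

These are the assumptions of Ref. [17] in two dimensions, with $\sigma^2=2c_*$ in its notation. Their nondegeneracy condition concerns the mean square of $\nabla\Delta^{-1}\nabla\cdot(\psi_lJ\mathbf e)$ for unit vectors $\mathbf e$. By symmetry this quadratic form in $\mathbf e$ is isotropic, and its trace is $\overline{\psi_l^2}$, so their condition is equivalent to 4. The fields need not be Gaussian. The mollified Gaussian free field is included after a change of units [17].

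We use the following result, which is Theorem B of Ref. [17] with exponent $2/5$.

**Homogenization theorem.** *Let $U$ be a smooth bounded domain. Put $D(\rho)=\sigma\sqrt\rho$ and $\mathsf A_R(\mathbf r)=[\nu I+(\psi(R\mathbf r)-H)J]/D(\ln R)$, where $H$ is the mean of $\psi$ over $RU$. Almost surely, for all sufficiently large $R$, the solutions of $-\nabla\cdot\mathsf A_R\nabla u=f_0$ and $-\Delta\hat u=f_0$ in $U$, with $u=\hat u=u_0$ on $\partial U$, satisfy*

$$
\|u-\hat u\|_\infty+\|\mathsf A_R\nabla u-\nabla\hat u\|_{H^{-1}(U)}\le C(\ln R)^{-2/5}\left(\|f_0\|_\infty+\|\nabla u_0\|_\infty\right) \tag{4}
$$

*for all bounded $f_0$ and Lipschitz $u_0$.*

By assumption 3, the same holds for the adjoint operator, in which $\psi$ is replaced by $-\psi$.

### C. Distributions for a given chirality profile

Let $S(m\ln3)=-\sum_{l<m}\psi_l(0)$, interpolated linearly. We show below that $S(\rho)$ is essentially the mean stream function at radius $e^\rho$. The *chirality profile* of the sample is

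$$
b_t(y)=\frac{S(y^2N_t)}{\sigma\sqrt{N_t}},\qquad N_t=\tfrac12\ln t,\qquad 0\le y\le1. \tag{5}
$$

For continuous $b$ with $b(0)=0$, and real $k$, let $g_R$ and $g_A$ solve

$$
g''-4ik\,b(y)\,g'-4k^2\left[y^2+b(y)^2\right]g=0, \tag{6}
$$

with $(g,g')=(1,0)$ and $(0,1)$ at $y=0$, respectively. Define

$$
\varphi^{R}_b(k)=\frac{\exp\left(2ik\int_0^1b\,dy\right)}{g_{R}(1)},\qquad 
\varphi^{A}_b(k)=\frac{\exp\left(2ik\int_0^1b\,dy\right)}{g_{A}(1)}. \tag{7}
$$

These are characteristic functions. To see this, let $Y$ be a reflecting Brownian motion (case $R$) or a three-dimensional Bessel process (case $A$). Start it at $0$ and stop it at the time $\tau$ when it reaches $1$. With an independent Brownian motion $W$, put $dw=2Y\,dW-2b(Y)\,dY$ and $w_0=0$.

By Itô's formula and Eq. (6), $e^{ikw}g_R(Y)$ in the first case, and $e^{ikw}g_A(Y)/Y$ in the second, is a bounded martingale starting from $1$. Hence $g(1)\langle e^{ikw_\tau}\rangle=1$. In particular $|g(1)|\ge1$, and Eq. (7) is the characteristic function of

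$$
X_b=2\int_0^\tau Y\,dW-2\int_0^\tau b(Y)\,dY+2\int_0^1b\,dy. \tag{8}
$$

We call its law $Q^R_b$ or $Q^A_b$. The map $b\mapsto X_b$ is continuous from the uniform norm to $L^1$. Indeed, $\tau$ has finite mean, and so does $\int_0^\tau dt/Y$ in case $A$.

We consider three winding centers at the origin, with the walker started at any fixed point outside the center:

- a point;
- a reflecting disc of any radius and any chirality $\gamma$;
- an absorbing disc, for which we condition on survival up to time $t$.

**Theorem 1.** *For almost every sample the following holds. If $t\to\infty$ along any sequence on which $b_t\to b$ uniformly, then the law of $2\theta(t)/\ln t$ converges to $Q^R_b$ for point and reflecting centers, and to $Q^A_b$ for absorbing centers.*

## III. Derivation of winding angle distributions

Fix an integer $M\ge2$. Let $\Gamma_n$ be the circle $\rho=nM$, and let $U_n$ be the annulus between $\Gamma_n$ and $\Gamma_{n+1}$. Put $D_n=D(nM)$, and let $H_n$ be the mean of $\psi$ over $U_n$. The statements in subsections A–C hold almost surely, for all $M$ simultaneously. Their constants may depend on $M$ unless stated otherwise.

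### A. The mean stream function

For any prescribed subsets $\Sigma_n\subset U_n$ of positive area,

$$
H_n=S(nM)+o(\sqrt n),\qquad H_n=O(n),\qquad \frac1{|\Sigma_n|}\int_{\Sigma_n}(\psi-H_n)^2=O(n^{9/8}). \tag{9}
$$

To prove this, put $r=e^{nM}$. Up to one term with bounded moments, $H_n-S(nM)$ is the sum of the means over $U_n$ of $\psi_l$ for $3^l\le r$, and of $\psi_l-\psi_l(0)$ for $3^l>r$.

A term of the first kind has $L^2$ norm $O(3^l/r)$ by the finite range of dependence, and it has bounded $L^8$ norm. Its $L^4$ norm is therefore $O((3^l/r)^{1/3})$. A term of the second kind has $L^p$ norm $O(r/3^l)$ by assumption 2. The sum is thus bounded in $L^4$, and the Borel–Cantelli lemma gives the first claim.

At a point of $U_n$, $\psi$ is a sum of $O(n)$ independent symmetric terms with bounded moments, plus a geometrically small tail. All its $L^p$ norms are thus $O(\sqrt n)$. Jensen's inequality, Markov's inequality with $p=32$, and the Borel–Cantelli lemma give the other two claims.

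### B. Steps between circles

A *step* is the part of the walk from $\Gamma_n$ until it first reaches $\Gamma_{n+s}$, with $s=\pm1$. Let $M\xi$ be the angle gained during the step, and let $M\xi^*$ be the largest angular displacement during it.

**Lemma 1.** *The following hold for large $n$, uniformly in the starting point on $\Gamma_n$.*

*(a) $\langle\xi\rangle\to0$, $\langle s\xi\rangle\to0$ and $\langle\xi^2\rangle\to1$. The moment $\langle\xi^{*3}\rangle$ is bounded by a constant independent of $M$.*

*(b) The duration of the step, in units of $e^{2nM}/D_n$, has bounded mean and converges in law to a positive variable.*

*(c) If $\mathcal Lu=0$ between $\Gamma_{n-1}$ and $\Gamma_{n+1}$, and $u$ is single valued, then*

$$
\operatorname{osc}_{\Gamma_n}u\le q_M\operatorname{osc}_{\Gamma_{n-1}\cup\Gamma_{n+1}}u,
$$

*where $q_M\to0$ as $M\to\infty$.*

*Proof.* Apply Eq. (4) in a ball, with $\hat u$ any smooth function. Along the rescaled walk $\mathbf r(tR^2/D(\ln R))/R$, the quantity $\hat u-\int\Delta\hat u\,dt$ is then a martingale, up to a uniformly small error, until the walk leaves the ball. The standard tightness and martingale problem argument [18] gives convergence to Brownian motion with generator $\Delta$, from every convergent sequence of starting points. By compactness, the convergence is uniform over starting points in compact sets.

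The rescaled duration, $s$, $\xi$ and $\xi^*$ are almost surely continuous functions of a Brownian path, so they converge in law. For Brownian motion, $\rho$ and $\theta$ are independent Brownian motions run on a common clock. This gives the values in (a), and a law for $\xi^*$ that does not depend on $M$.

From any point between $\Gamma_{n-1}$ and $\Gamma_{n+1}$, the walker has a probability bounded away from zero of leaving within unit rescaled time and before turning by one radian. Iterating this bound gives uniform exponential tails for $\xi^*$ and for the duration. The moments therefore converge, which proves (a) and (b).

For (c) we use a classical planar loop argument (see, e.g., Ref. [19]). In each of the bands $0<\pm(\rho-nM)<1$, fix a curve that circles the origin and then crosses itself transversally. Every path sufficiently close to this curve contains a loop around the origin. The event that a step contains pieces close to both curves is open. Its Brownian probability tends to $1$ as $M\to\infty$, by recurrence on the cylinder. For our walk it thus has probability at least $1-q_M$ when $n$ is large.

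Let $u_+$ be the maximum of $u$ on $\Gamma_n$, and let $u_-$ be its minimum on $\Gamma_{n-1}\cup\Gamma_{n+1}$. By the maximum principle, for every $\alpha>0$ the set $\{u>u_+-\alpha\}$ contains a curve crossing one of the two bands. A walker making both loops must hit this curve. Optional stopping gives $u\ge u_+-\alpha-q_M(u_+-u_-)$ on $\Gamma_n$. Letting $\alpha\to0$ proves (c). ∎

### C. Conductance and twist of an annulus

The equation $\mathcal Lu=0$ keeps its form in the coordinates $(\rho,\theta)$. Consider solutions $u=\lambda\theta+v$, with $\lambda$ constant and $v$ single valued. Their radial flux

$$
\Phi=\frac1{2\pi}\oint(\nu\,\partial_\rho u+\psi\,\partial_\theta u)\,d\theta
$$

is independent of $\rho$. This conservation law prevents the errors in Eq. (4) from accumulating.

**Lemma 2.** *There are probability measures $\mu_n^-$ on $\Gamma_n$ and $\mu_n^+$ on $\Gamma_{n+1}$, and numbers $c_n$ and $h_n$, such that every such solution in $U_n$ obeys*

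$$
\Phi=c_n\left(\int v\,d\mu_n^+-\int v\,d\mu_n^-\right)+\lambda h_n. \tag{10}
$$

*Moreover, $c_n=(D_n/M)[1+o(1)]$ and $h_n=H_n+o(D_n)$.*

*Proof.* Let $\chi$ solve $\nabla\cdot\mathsf A^T\nabla\chi=0$ in $U_n$, with $\chi=0$ on $\Gamma_n$ and $\chi=1$ on $\Gamma_{n+1}$. On both circles its flux density is $\nu\,\partial_\rho\chi\ge0$, and the two total fluxes are equal. Call their common value $2\pi c_n$, and set

$$
d\mu_n^\pm=\frac{\nu\,\partial_\rho\chi\,d\theta}{2\pi c_n},\qquad 2\pi h_n=\int_{U_n}\mathsf A^T\nabla\chi\cdot\nabla\theta .
$$

Integrating $\int_{U_n}\nabla\chi\cdot\mathsf A\nabla u$ by parts, once in each direction, gives Eq. (10).

Now rescale $U_n$ to the fixed annulus $1<r<e^M$, and write

$$
\mathsf A^T\nabla\chi=D_n\left(\mathbf F+\nabla\rho/M\right)-H_nJ\nabla\chi .
$$

The adjoint version of Eq. (4) says that $\|\mathbf F\|_{H^{-1}}=O(n^{-2/5})$.

Test this identity against $\nabla\zeta$, where $\zeta(\rho)$ rises smoothly from $0$ to $1$ and is constant near the boundary. The left side gives $2\pi c_n$, and the term with $J$ integrates to zero. Hence $c_n=D_n[1/M+O(n^{-2/5})]$.

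Testing instead against $\nabla\theta$ gives

$$
2\pi(h_n-H_n)=D_n\int\mathbf F\cdot\nabla\theta .
$$

Since $\nabla\theta$ does not vanish at the boundary, we cut it off in a boundary layer $\Sigma$ of width $n^{-3/4}$. The cut-off field has $H^1$ norm $O(n^{3/8})$, so it contributes $O(n^{-1/40})$ to the integral.

In the layer we use the energy identity $\nu\|\nabla\chi\|_2^2=2\pi c_n=O(n^{1/2})$. Equation (9) gives $\|\psi-H_n\|_{L^2(\Sigma)}=O(n^{3/16})$. By the Cauchy–Schwarz inequality,

$$
\int_\Sigma|\mathbf F|=O\left(n^{-1/2}\,n^{3/16}\,n^{1/4}\right)=O(n^{-1/16}).
$$

Thus $h_n-H_n=o(D_n)$. ∎

### D. Harmonic coordinates

We now construct coordinates in which the walk has no drift, as in Kozlov's approach to random environments [20]. Fix $k$, a sequence as in Theorem 1, and a small number $\eta>0$. Choose $M$ with $q_M\le\eta$.

Next choose $n_0>1/\eta$ such that $\Gamma_{n_0}$ encloses the center and the starting point. Take it large enough that, for $n\ge n_0$, Lemma 1 applies and the errors in Lemma 1(a) and the relative errors in Lemma 2 are below $\eta$. Set

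$$
K=\lceil N_t/M\rceil+\lceil\ln N_t\rceil,\qquad N=KM,\qquad \delta_n=\frac1{2\sqrt{nK}} .
$$

Then $N/N_t\to1$. Almost surely $\max_{l\le m}|\psi_l(0)|=O(m^{1/4})$. Together with Eq. (9), this gives

$$
\max_{n\le K}\left|H_n/D_K-b\left(\sqrt{n/K}\right)\right|\to0. \tag{11}
$$

All estimates below are for large $K$, with these conventions:

- Constants in $O(\cdot)$ depend only on $k$ and $b$.
- A constant $C'$ may depend on anything except $K$.
- The symbol $\epsilon$ denotes an error bounded by a number that depends only on $\eta$, $k$ and $b$, and vanishes as $\eta\to0$.

**Lemma 3.** *Between $\Gamma_{n_0}$ and $\Gamma_K$ there are $\mathcal L$-harmonic functions $y$ and $w=(\theta+v)/N$ with the following properties. On $\Gamma_{n_0}$, $y=v=0$. On $\Gamma_K$, $y=1$ and $v$ is constant. From any point of $\Gamma_n$ to any point of $\Gamma_{n+1}$, their increments are*

$$
\Delta y=\delta_n[1+O(\eta)],\qquad \frac{\Delta v}N=-2\delta_n\left[b\left(\sqrt{n/K}\right)+O(\eta)\right]. \tag{12}
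$$

*Furthermore, $|v|\le C'$ on $\Gamma_{n_0+1}$.*

*Proof.* Consider a harmonic function $\lambda\theta+v$, with $\lambda=0$ or $1$ and with $v$ constant on each of the two boundary circles. Put $\omega_n=\operatorname{osc}_{\Gamma_n}v$ and $d_n=(\Phi-\lambda h_n)/c_n$. By Eq. (10), every increment of $v$ from $\Gamma_n$ to $\Gamma_{n+1}$ satisfies

$$
|\Delta v-d_n|\le\omega_n+\omega_{n+1}. \tag{13}
$$

On $\Gamma_n$, $v$ equals its average at the end of a step, plus $\lambda M\langle\xi\rangle$. Lemma 1(c) and Eq. (10) therefore give

$$
\omega_n\le\eta(\omega_{n-1}+\omega_n+\omega_{n+1})+a_n,\qquad a_n=\eta(|d_{n-1}|+|d_n|)+2\lambda M\eta,
$$

with $\omega_{n_0}=\omega_K=0$. Take positive weights $m_n$ with $m_{n\pm1}\le2m_n$. Dividing by $m_n$ and maximizing over $n$ yields, for $\eta\le1/10$,

$$
\max_n\frac{\omega_n}{m_n}\le2\max_n\frac{a_n}{m_n}. \tag{14}
$$

For $y$, take $\lambda=0$ and boundary values $0$ and $1$. Lemma 2 gives $d_n=\kappa\delta_n[1+O(\eta)]$, where $\kappa=2\Phi\sqrt N/\sigma$. Equations (13) and (14), with $m_n=\delta_n$, give the same expression for $\Delta y$. The increments add up to $1$, and $\sum_n\delta_n\to1$, so $\kappa=1+O(\eta)$. In particular, $y$ has nonzero flux.

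For $w$, solve the Dirichlet problem with $\lambda=1$ and $v=0$ on both boundaries. Add the multiple of $y$ that makes the flux vanish. Then $d_n=-h_n/c_n$. We have $1/(KD_n)=2\delta_n/D_K$ and $1/K\le2\delta_n$. Hence Lemma 2 and Eq. (11) give

$$
d_n/N=-2\delta_n\left[b\left(\sqrt{n/K}\right)+O(\eta)\right].
$$

Also $a_n/N=O(\eta\delta_n)$, so Eqs. (13) and (14) give the second part of Eq. (12).

Finally, Eq. (9) implies $|d_n|\le C'n$. Using Eq. (14) with $m_n=n$ bounds $v$ on $\Gamma_{n_0+1}$. ∎

Summing Eq. (12) gives

$$
y=\sqrt{n/K}+O(\eta)\ \text{ on }\Gamma_n,\qquad \frac vN=-2\int_0^1b\,dy+O(\eta)\ \text{ on }\Gamma_K. \tag{15}
$$

During a step from $\Gamma_n$ with $n_0<n<K$, the increments of $y$ and $w$ have *exactly* zero mean. By Eqs. (12) and (15), they are

$$
\Delta y=\delta_n[s+O(\eta)],\qquad \Delta w=2\delta_n\left[y\xi-b(y)s+(1+|\xi|)\epsilon\right].
$$

Let $G=e^{ikw}g(y)$, where $g$ is $g_R$ or $g_A$. Its second derivatives are bounded and uniformly continuous, and $\delta_n\to0$ uniformly in $n$. In the Taylor expansion the first-order terms have zero mean, so Lemma 1(a) gives

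$$
\langle\Delta G\rangle=\tfrac12\delta_n^2e^{ikw}\left[g''-4ikbg'-4k^2(y^2+b^2)g+\epsilon\right]=\epsilon\,\delta_n^2. \tag{16}
$$

We also have

$$
\langle\Delta(y^2)\rangle=\langle(\Delta y)^2\rangle\ge\tfrac12\delta_n^2. \tag{17}
$$

### E. Point centers and reflecting centers

Let $T_n$ be the time of first arrival at $\Gamma_n$. Between $T_{n_0}$ and $T_K$, the walk consists of ordinary steps and of *core steps*, which lead from $\Gamma_{n_0}$ to $\Gamma_{n_0+1}$.

A core step increases $y$ from $0$ to at least $\delta_{n_0}/2$. Since $0\le y\le1$, optional stopping for $y^2$ and for $y$ gives

$$
\Big\langle\sum_{\rm ordinary}\delta_n^2\Big\rangle\le2,\qquad \langle\text{number of core steps}\rangle\le C'\sqrt K. \tag{18}
$$

We claim that $\langle|\Delta\theta|^{3/4}\rangle\le C'$ for a core step. Such a step takes place in a fixed disc, where the drift is bounded, and its mean duration is bounded.

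For a reflecting center, Itô's formula for $r$ bounds the mean boundary local time. The angle is the sum of a martingale with bounded integrand, a bounded drift integrated over the step, and a constant multiple of this local time. So even $\langle|\Delta\theta|\rangle$ is bounded.

For a point center, Itô's formula for $r$ gives $\langle\int dt/r\rangle\le C'$. The drift parts of both $\ln r$ and $\theta$ thus have total variation with bounded mean. Their martingale parts $m_1$ and $m_2$ have the same quadratic variation. Since $\ln r$ is bounded above, $\langle\sup m_1\rangle\le C'$. Optional stopping then gives $P(\inf m_1\le-z)\le C'/z$, and so $\langle\sup|m_1|^{3/4}\rangle\le C'$. The Burkholder–Davis–Gundy inequality transfers this bound to $m_2$, which proves the claim.

Now take $g=g_R=1+O(y^2)$. At the end of a core step, $y^2\le C'/K$ and $|v|\le C'$. Since $|e^{iz}-1|\le2|z|^{3/4}$, such a step changes $\langle G\rangle$ by at most $C'K^{-3/4}$. By Eq. (18), all core steps together contribute at most $C'K^{-1/4}$. *This is why the size and the chirality of the center drop out.*

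The ordinary steps contribute $\epsilon$ in total, by Eqs. (16) and (18). The angle at time $T_{n_0}$ does not depend on $K$, so initially $\langle G\rangle\to1$. Hence $g_R(1)\langle e^{ikw(T_K)}\rangle=1+\epsilon$. With Eq. (15), this becomes

$$
\left\langle e^{ik\theta(T_K)/N}\right\rangle=\varphi_b^R(k)+\epsilon. \tag{19}
$$

### F. Absorbing centers

An *attempt* is a walk from $\Gamma_{n_0+1}$ until it reaches $\Gamma_{n_0}$ or $\Gamma_K$. It succeeds if it reaches $\Gamma_K$. The probability of success is the initial value of $y$, namely $y_0=\delta_{n_0}[1+O(\eta)]$.

Equation (17) gives $\langle\sum\delta_n^2\rangle\le2y_0$ for an attempt. Take $g=g_A$, which vanishes on failure and satisfies $g_A(y_0)/y_0\to1$. Summing Eq. (16) gives

$$
\left\langle e^{ik\Delta\theta/N};\ \text{success}\right\rangle=y_0\left[\varphi^A_b(k)+\epsilon\right], \tag{20}
$$

where $\Delta\theta$ is the angle gained during the attempt.

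Let $E_j$ be the event that the walker, not stopped at $\Gamma_K$, completes its $j$th core step alive. Let $\theta_j$ be its angle at that moment. Neither depends on $K$. Each core step is fatal with probability at least some $p>0$. Thus $P(E_j)\le(1-p)^{j}$, while $P(E_1)>0$.

Decompose survival up to $T_K$ according to the index of the first successful attempt. The survival probability is then of order $\delta_{n_0}$, that is, of order $K^{-1/2}$. By dominated convergence,

$$
\sum_j\left\langle|e^{ik\theta_j/N}-1|;\,E_j\right\rangle\to0 .
$$

The angle gained before the successful attempt can therefore be dropped, and Eq. (20) yields

$$
\left\langle e^{ik\theta(T_K)/N}\ \middle|\ \text{alive at }T_K\right\rangle=\varphi^A_b(k)+\epsilon. \tag{21}
$$

### G. Lines of fixed length

It remains to replace $T_K$ by $t$. Let $K_-=\lfloor N_t/M\rfloor-\lceil\ln N_t\rceil$.

Since $\delta_n\ge1/(2K)$, Eq. (18) bounds the mean number of steps by $C'K^2$. By Lemma 1(b), each step before $T_{K_-}$ has mean duration at most $C'e^{2MK_-}\le C'tK^{-4}$. Therefore

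$$
P(T_{K_-}>t)\le C'K^{-2}. \tag{22}
$$

For an absorbing center, the same bound applies to walkers alive at time $t$, since they follow the walk with a point center. It is negligible compared with the survival probability.

On the other hand, a walker starting from $\Gamma_{K_-}$ must make a step from $\Gamma_{K-1}$ before it reaches $\Gamma_K$. The duration of this step is of order $e^{2M(K-1)}/D_{K-1}\gg t$. Hence $T_K>t$ with conditional probability tending to $1$.

Finally, start on $\Gamma_{K_-}$ and stop at $\Gamma_K$ or at $\Gamma_{K_1}$, where $K_1=K-\lceil\sqrt K\rceil$. By Eq. (12), $1-y$ is initially $O(\ln K/K)$, and is of order $K^{-1/2}$ on $\Gamma_{K_1}$. The probability of reaching $\Gamma_{K_1}$ first thus tends to zero, and so does the probability of absorption.

For this stopped walk, Eq. (17) gives $\langle\sum\delta_n^2\rangle=O(1/K)$. By Doob's inequality, $w$ varies by $o(1)$ in probability at the ends of the steps. By Eq. (12), $v/N$ varies there by $O(K^{-1/2})$. Inside the steps, the variation of $\theta/N$ is controlled by

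$$
\Big\langle\sum(\xi^*/K)^2\Big\rangle=O\left(\Big\langle\sum\delta_n^2\Big\rangle\right)\to0 .
$$

It follows that $[\theta(t)-\theta(T_K)]/N\to0$ in probability. For an absorbing center, survival up to $t$ and survival up to $T_K$ differ by an event of probability $o(K^{-1/2})$, and the convergence holds conditionally on either.

Equations (19) and (21) therefore hold with $2\theta(t)/\ln t$ in place of $\theta(T_K)/N$. Letting $\eta\to0$ proves Theorem 1. ∎

## IV. Universality of the winding angle distribution

**Theorem 2.** *Consider any medium satisfying assumptions 1–4, with any of the three centers.*

*(a) The Lévy distance between the law of $x=2\theta(t)/\ln t$ in a sample and the corresponding $Q_{b_t}$ tends to zero in probability.*

*(b) The sample average of the law of $x$ converges to Eq. (2). The limit has variance $2$ for point and reflecting centers, and $2/3$ for absorbing centers.*

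*(c) The limit law satisfies*

$$
-\ln P(x>z)\sim\frac32\left(\frac z{2\Lambda}\right)^{2/3}\quad(z\to\infty),\qquad 
\Lambda^2=\sup\left\{2\int_0^1y\,\phi^4\,dy:\ \int_0^1\phi'^2\,dy\le1\right\}. \tag{23}
$$

*Here $\phi(1)=0$, and for absorbing centers also $\phi(0)=0$.*

*(d) In almost every sample, each $Q_b$ is a limit point of the law of $x$ as $t\to\infty$. In particular, this law has no limit.*

### A. The averaged distribution

The variables $\psi_l(0)$ are independent and centered, with bounded fourth moments. By assumption 4 and the functional central limit theorem, $b_t$ converges in law to $B(y^2)$, where $B$ is a standard Brownian motion. *All parameters of the medium have canceled.*

Take a compact set of profiles. By Theorem 1 and the continuity of $b\mapsto Q_b$, the distance in (a) tends to zero almost surely along those $t$ for which $b_t$ lies in this set. Tightness of $b_t$ now proves (a). It also shows that the averaged law converges to that of $X_b$, with $b(y)=B(y^2)$ independent of $Y$ and $W$.

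Let $\ell(y)$ be the occupation density of $Y$ up to time $\tau$. For piecewise linear $b$, the Itô–Tanaka formula turns Eq. (8) into

$$
X_b=2\int_0^\tau Y\,dW+\int_0^1\ell(y)\,db(y). \tag{24}
$$

Approximate $B(y^2)$ by polygons. The left side converges by its continuity in $b$. The last term converges to a Wiener integral, because $\ell$ is continuous and independent of $B$. This term is of the random scenery type introduced by Kesten and Spitzer [21].

Given $Y$, the two terms in Eq. (24) are independent Gaussians, with total variance

$$
V=\int_0^1(4y^2\ell+2y\ell^2)\,dy .
$$

By the Ray–Knight and Williams theorems [22,23], $\ell$ has the law of $|Z|^2$, with $Z$ as specified below Eq. (2). This proves Eq. (2).

At each $y$, $\ell(y)$ is exponentially distributed. Its mean is $2(1-y)$ in case $R$ and $2y(1-y)$ in case $A$. The means of $V$ are therefore $\frac23+\frac43=2$ and $\frac25+\frac4{15}=\frac23$. This completes (b).

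### B. Large winding angles

Put $\alpha=z^{-1/3}$. The event $\sqrt V\mathcal N>z$ can be written as

$$
(\alpha\mathcal N)\left[\int_0^1\left(2y|\alpha Z|^4+4\alpha^2y^2|\alpha Z|^2\right)dy\right]^{1/2}>1 .
$$

The term with the explicit factor $\alpha^2$ vanishes uniformly on bounded sets of paths $\alpha Z$. Schilder's theorem and the contraction principle [24] thus give

$$
-\alpha^2\ln P(x>z)\to\inf\left\{\frac{n^2}2+\frac12\int_0^1|\phi'|^2dy:\ n\left(2\int_0^1y|\phi|^4dy\right)^{1/2}\ge1\right\}.
$$

By homogeneity, the strict and non-strict constraints give the same infimum. Replacing the planar path $\phi$ by its modulus does not increase the cost, so we may take $\phi$ scalar.

With $\mathcal E=\int\phi'^2$, we must minimize $(n^2+\mathcal E)/2$ subject to $n\Lambda\mathcal E=1$. The minimum is $\frac32(2\Lambda)^{-2/3}$, which proves (c).

In case $R$, the inequality $\phi^2\le(1-y)\mathcal E$ and the trial function $\min(1-y,\frac23)$ give $\frac{124}{1215}\le\Lambda^2\le\frac16$. The coefficient of $z^{2/3}$ therefore lies between $1.7$ and $2.1$.

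For a fixed profile, $g(1)$ is an entire function of $k$ that equals $1$ at $k=0$. Each $Q_b$ thus has at least exponential decay. The stretched exponential tails arise only from the average over samples.

### C. Absence of self-averaging

Fix $b$ and $\alpha>0$, and consider the event $\liminf_{t\to\infty}\|b_t-b\|_\infty\le\alpha$. It has positive probability, by the convergence of $b_t$ in law and the full support of Wiener measure. It is also a tail event of the independent variables $\psi_l(0)$, so its probability is $1$.

Apply this to a countable dense set of profiles and to rational $\alpha$. Almost surely, every $b$ is then a limit point of $b_t$. By Theorem 1, every $Q_b$ is a limit point of the law of $x$.

These laws are not all equal. Their means are $2\int_0^1b\,dy$ in case $R$, and $\int_0^1(4y-2)\,b\,dy$ in case $A$. This proves (d). ∎

## V. Discussion and Conclusions

A single chiral defect makes the winding angle distribution non-universal [5]. We have shown that a medium that is randomly chiral on all scales restores universality, with new distributions. The eddies that twist the FL also set its diffusivity, and the two effects balance on every scale.

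The new class lies between those identified in Ref. [5]. As for ideal walks, typical angles are of order $\ln t$. As was argued there for self-avoiding and pinned lines, the size and chirality of a non-absorbing center are irrelevant. The reason is that the mean number of returns to the center is at most of order $\sqrt{\ln t}$. Even Spitzer's Cauchy tails disappear from the limit law. The distribution is nevertheless not Gaussian, and after averaging it is broader than any exponential. Each sample has a preferred sense of winding, which reverses infinitely often as the line grows.

Our results concern convergence in distribution, and the quoted variances are those of the limit laws. The disorder considered here is constant along the FL. The Gaussian law proposed in Ref. [5] for point impurities concerns a different kind of disorder, and is not settled by this work.

A natural lattice version of our medium is a square lattice whose bonds are directed at random subject to the ice rule. We expect Eq. (2) to hold there too, but a proof along the present lines would require an analog of Eq. (4).
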